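\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sconv}{\mathbin{\bar{*}}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\title{A Short Proof of the Sharp Lower Bound for Sumsets in Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Gon\c{c}alves and Radchenko
that sets $A_j\subseteq\{0,1,\dots,m\}^d$ satisfy
\[
|A_1+\dots+A_n|\ge(|A_1|\cdots|A_n|)^{1/p},\qquad p=\frac{n\log(m+1)}{\log(nm+1)}.
\]
We prove the full form of their result, for sup-convolutions of functions
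supported on cubes of different sizes. No mixed volumes are used. We write one
lattice path sum as an integral over the unit cube, and then reduce the problem
to geometric progressions by Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the sharp lower bound for sumsets in a
discrete cube. Write $[m]:=\{0,1,\dots,m\}$. The problem is to find the least
$p$ such that
\begin{equation}\label{eq:sets}
|A_1+\dots+A_n|\ge(|A_1|\cdots|A_n|)^{1/p}
\end{equation}
for all $d$ and all $A_1,\dots,A_n\subseteq[m]^d$. For integers $M\ge m\ge1$ put
\[
p_{M,m}:=\frac{M\log(m+1)}{m\log(M+1)}.
\]
Taking every $A_j$ to be the whole cube shows that $p\ge p_{nm,m}$ is necessary.

For $m=1$ this exponent was shown to suffice by Woodall~\cite{Wo} and by Hajela
and Seymour~\cite{HS} when $n=2$, and by Landau, Logan and Shepp~\cite{LLS} and
Brown, Keane, Moran and Pearce~\cite{BKMP} for all $n$. Bourgain, Dilworth,
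Ford, Konyagin and Kutzarova~\cite{BDFKK} proved a weaker bound for $n=2$ and
all $m$, and asked for the sharp one. Becker, Ivanisvili, Krachun and
Madrid~\cite{BIKM} settled the case $n=m=2$. Geometric progressions and other
special cases of the underlying functional inequality were treated by
Hosle~\cite{Ho} and by Hosle and Ivanisvili~\cite{HI}. Gon\c{c}alves and
Radchenko~\cite{GR} then solved the problem for all $n$ and $m$. Theirs is the
only earlier proof of the general case that we know.

\subsection{Main results}
The sup-convolution of finitely supported $f_1,\dots,f_n\colon\Z^d\to[0,\infty)$ is
\[
f_1\sconv\cdots\sconv f_n(z):=\max_{z_1+\dots+z_n=z}f_1(z_1)\cdots f_n(z_n).
\]
All norms are taken with respect to counting measure. We prove the following
statement, which is \cite[Theorem~1]{GR} together with the extension to
arbitrary sets $S_j$ noted there.

\begin{theorem}[Gon\c{c}alves--Radchenko]\label{thm:main}
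Let $m_1,\dots,m_n$ be positive integers with sum $M$. Suppose that
$f_j\colon\Z^d\to[0,\infty)$ is supported in $S_j^d$, where $S_j\subset\Z$ and
$|S_j|=m_j+1$. Then
\begin{equation}\label{eq:main}
\|f_1\sconv\cdots\sconv f_n\|_1\ge\prod_{j=1}^n\|f_j\|_{p_{M,m_j}}.
\end{equation}
If $S_j=[m_j]$ and $f_j$ is constant on $S_j^d$ for every $j$, the two sides are equal.
\end{theorem}

Indicator functions give the next statement, and in particular \eqref{eq:sets}
with $p=p_{nm,m}$.

\begin{corollary}
If $A_j\subseteq[m_j]^d$ for $j=1,\dots,n$, then
$|A_1+\dots+A_n|\ge\prod_j|A_j|^{1/p_{M,m_j}}$.
\end{corollary}

\subsection{The strategy and further results}
Call a function $f$ on $[m]$, extended by zero to $\Z$, \emph{normalized} if
\[
1=f(0)>f(1)>\dots>f(m)>0.
\]
For such a function and $0\le k<l\le m$, let
\[
w(k,l):=\frac{f(k+1)+\dots+f(l)}{f(k)-f(l)}.
\]
Choose $0=k_0<k_1<\dots<k_s=m$ greedily, by taking $k_{i+1}$ to be any $l>k_i$
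that maximizes $w(k_i,l)$. We call $(k_i,k_{i+1})$ a \emph{block} of $f$ and
$w(k_i,k_{i+1})$ its \emph{slope}. The slopes of successive blocks are
nonincreasing. Indeed, $w(k_{i-1},k_{i+1})$ is an average, with positive
weights, of $w(k_{i-1},k_i)$ and $w(k_i,k_{i+1})$, and it does not exceed the
first of these. Hence the \emph{slope function}
\[
\om_f(y):=\begin{cases}
w(k,l)&\text{if $f(l)<y\le f(k)$ for a block $(k,l)$},\\
0&\text{if $0<y\le f(m)$},
\end{cases}
\]
is a nondecreasing step function on $(0,1]$. Writing $d(y^r)$ for
$ry^{r-1}\,dy$, we set
\[
W_r(f):=1+\int_0^1\om_f(y)\,d(y^r).
\]

The first of our two estimates separates the $n$ functions.

\begin{theorem}\label{thm:split}
If $f_1,\dots,f_n$ are normalized, and $r_j\ge1$ satisfy $\sum_j1/r_j=1$, then
\begin{equation}\label{eq:split}
\|f_1\sconv\cdots\sconv f_n\|_1\ge\sum_{j=1}^n\frac{W_{r_j}(f_j)}{r_j}.
\end{equation}
\end{theorem}

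The second concerns a single function.

\begin{theorem}\label{thm:one}
Let $M\ge m\ge1$ be integers, $r=M/m$ and $p=p_{M,m}$. If $f$ is normalized on
$[m]$, then
\begin{equation}\label{eq:one}
W_r(f)\ge\|f\|_p^{\,r}.
\end{equation}
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By two standard reductions, proved in Proposition~\ref{prop:reduce}, we may
assume that $d=1$ and that $f_j$ is normalized on $[m_j]$. Put $r_j=M/m_j$ and
$p_j=p_{M,m_j}$. Then $\sum_j1/r_j=1$ and
\[
\boxed{\;
\|f_1\sconv\cdots\sconv f_n\|_1
\overset{\eqref{eq:split}}{\ge}\sum_{j}\frac{W_{r_j}(f_j)}{r_j}
\overset{\eqref{eq:one}}{\ge}\sum_{j}\frac{\|f_j\|_{p_j}^{r_j}}{r_j}
\ge\prod_{j}\|f_j\|_{p_j},\;}
\]
where the last step is the weighted AM--GM inequality. For the equality
statement, take $f_j=\one_{[m_j]^d}$. Since $(m_j+1)^{1/p_j}=(M+1)^{m_j/M}$,
both sides of \eqref{eq:main} are $(M+1)^d$.
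\end{proof}

The outline of this argument is due to \cite{GR}. Our blocks correspond to the
edges of their polygon $Q_2(f)$, we use their slope-sorted lattice path, and
$W_r(f)$ is their $W(x;rs)$ in other coordinates. The simplification lies in the
proofs of the two estimates.

In \cite{GR} the functions are separated by identifying the path sum with a
mixed volume and applying the Aleksandrov--Fenchel inequality. Here the path sum
is an integral over the unit cube, and we cut the cube into $n$ pieces. The
hardest step of \cite{GR} is the inequality for one function (Theorems~12 and~13
there), proved by a flow in the parameters, a Legendre transform and several
monotonicity arguments. We replace it by our main new observation,
Lemma~\ref{lem:mix}: \emph{the slope function of $f$ is a convex combination of
slope functions of geometric progressions of the same length.} We do not reprove
the mixed volume formula or the inequality for concave functions of \cite{GR},
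since neither is needed.

Some other ideas are also borrowed. The greedy ratio $w(k,l)$ is a deterministic
Gittins index~\cite{Gi}, and Lemma~\ref{lem:path} is analogous to the formulas
of Whittle~\cite{Wh} and Weber~\cite{We} for the value of an index policy.
Normalizing the maxima, matching levels and finishing with AM--GM is the pattern
of the classical proof of the Pr\'ekopa--Leindler inequality on the line
(see~\cite{Ga}).

\subsection{Organization of the paper}
Sections~\ref{sec:boxes} and~\ref{sec:norms} contain the proofs of
Theorems~\ref{thm:split} and~\ref{thm:one}, and neither uses the other. The
Appendix proves the known facts that we need, namely the reduction to normalized
functions and an inequality between two geometric sums.

\section{Chains of boxes}\label{sec:boxes}

In this section $f_j$ is normalized on $[m_j]$ and $\om_j:=\om_{f_j}$.

\subsection{A path sum as an integral}

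\begin{lemma}\label{lem:path}
We have
\[
\|f_1\sconv\cdots\sconv f_n\|_1\ge1+\int_{(0,1]^n}\max_j\om_j(y_j)\,dy.
\]
\end{lemma}

\begin{proof}
List the blocks of all the $f_j$ by nonincreasing slope, keeping the blocks of
each $f_j$ in their natural order. Start at the origin of $\Z^n$ and go through
the list. On reaching a block $(k,l)$ of $f_j$, raise the $j$-th coordinate from
$k$ to $l$ by unit steps. The points $z$ of the resulting path have distinct
coordinate sums, so $\|f_1\sconv\cdots\sconv f_n\|_1$ is at least the sum of
$\prod_if_i(z_i)$ along the path. The origin contributes $1$.

The boxes $B(z):=\prod_i(0,f_i(z_i)]$ shrink as $z$ moves along the path.
Suppose that a block $(k,l)$ of $f_j$, of slope $w$, takes us from $z$ to $z'$.
The new points contribute
\[
\sum_{t=k+1}^lf_j(t)\prod_{i\ne j}f_i(z_i)
=w\,\bigl(f_j(k)-f_j(l)\bigr)\prod_{i\ne j}f_i(z_i)
=w\operatorname{vol}\bigl(B(z)\setminus B(z')\bigr).
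\]
On the slab $B(z)\setminus B(z')$ we have $\om_j(y_j)=w$, while every other
$\om_i(y_i)$ is zero or the slope of a later block in the list. So the
contribution is the integral of $\max_i\om_i(y_i)$ over the slab. The slabs and
the last box $B(m_1,\dots,m_n)$ partition $(0,1]^n$, and the integrand vanishes
on the last box.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}
The sets
\[
R_j:=\{y\in(0,1]^n:\ y_i^{r_i}<y_j^{r_j}\text{ for all }i\ne j\}
\]
are disjoint. The section of $R_j$ at $y_j=t$ has volume
$\prod_{i\ne j}t^{r_j/r_i}=t^{r_j-1}$. By Lemma~\ref{lem:path},
\[
\|f_1\sconv\cdots\sconv f_n\|_1\ge1+\sum_j\int_{R_j}\om_j(y_j)\,dy
=1+\sum_j\int_0^1\om_j(t)\,t^{r_j-1}dt=\sum_j\frac{W_{r_j}(f_j)}{r_j},
\]
as required.\qed

\section{Inequality between slope integrals and \texorpdfstring{$p$}{p}-norms}
\label{sec:norms}

Let $M,m,r,p$ and $f$ be as in Theorem~\ref{thm:one}. For $t>0$ the function
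$t^{-1}\log(1+t)$ decreases, while $t^{-1}(1+t)\log(1+t)$ increases. Therefore
\begin{equation}\label{eq:params}
p\ge1,\qquad p(m+1)\le M+1,\qquad\text{and also}\qquad
\frac rp=\frac{\log(M+1)}{\log(m+1)}\ge1.
\end{equation}

\subsection{Two functions of the slope}
We compare the length and the $p$-norm of $f$ with integrals involving $\om_f$.
Define continuous functions on $[0,\infty)$ by $L(0)=P(0)=0$ and
\[
L(w):=\frac1{\log(1+1/w)},\qquad P(w):=\frac1{(1+1/w)^p-1}\qquad(w>0).
\]

\begin{lemma}\label{lem:convex}
The function $L$ is strictly increasing and concave, and $P$ is convex.
\end{lemma}

\begin{proof}
Write $1+1/w=e^{2t}$, so that $t>0$ decreases as $w$ increases. Then
\[
L'(w)=\Bigl(\frac{\sinh t}{t}\Bigr)^2,\qquad
P'(w)=p\Bigl(\frac{\sinh t}{\sinh pt}\Bigr)^2.
\]
The first expression is positive and increasing in $t$. The second is
nonincreasing in $t$, since its logarithmic derivative is
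$\frac2t(t\coth t-pt\coth pt)$ and $t\coth t$ is increasing.
\end{proof}

The next lemma is a form of \cite[Lemma~11]{GR}. We prove it by telescoping.

\begin{lemma}\label{lem:tele}
We have
\[
\int_0^1L(\om_f(y))\,\frac{dy}y\le m\qquad\text{and}\qquad
\|f\|_p^p\le1+\int_0^1P(\om_f(y))\,d(y^p).
\]
\end{lemma}

\begin{proof}
Let $(k,l)$ be a block of slope $w$, and put
\[
u_i:=f(k)-\frac{f(k+1)+\dots+f(i)}{w}\qquad(k\le i\le l).
\]
Then $u_k=f(k)$ and $u_l=f(l)$. For $k<i\le l$ we have $u_{i-1}=u_i+f(i)/w$,
and the greedy inequality $w(k,i)\le w$ says that $u_i\ge f(i)$. Using this and
the convexity of $u\mapsto u^p$, we get
\[
\log\frac{u_{i-1}}{u_i}\le\frac1{L(w)},\qquad
u_{i-1}^p-u_i^p\ge\Bigl(f(i)+\frac{f(i)}w\Bigr)^p-f(i)^p=\frac{f(i)^p}{P(w)}.
\]
Summing over $k<i\le l$ gives
\[
L(w)\log\frac{f(k)}{f(l)}\le l-k,\qquad
\sum_{i=k+1}^lf(i)^p\le P(w)\bigl(f(k)^p-f(l)^p\bigr).
\]
Now sum over the blocks.
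\end{proof}

\subsection{Geometric progressions}
For $0\le x<1$ put
\[
\sigma_x:=\frac{x}{1-x}\,\one_{(x^m,1]},\qquad G_N(x):=1+x+\dots+x^N.
\]
For $x>0$, $\sigma_x$ is the slope function of $(1,x,\dots,x^m)$. Since
$1+1/w=1/x$ when $w=x/(1-x)$, we have
\begin{equation}\label{eq:geo}
\int_0^1L(\sigma_x)\frac{dy}y=m,\quad
1+\int_0^1P(\sigma_x)\,d(y^p)=G_m(x^p),\quad
1+\int_0^1\sigma_x\,d(y^r)=G_M(x).
\end{equation}
The last two identities hold also for $x=0$, where $\sigma_0=0$.

\begin{lemma}\label{lem:mix}
The function $\om_f$ is a finite convex combination of functions $\sigma_x$ with
$0\le x<1$.
\end{lemma}

\begin{proof}
The step function $\om_f$ is nondecreasing and left-continuous, vanishes near
$0$, and can jump only at $f(k_1),\dots,f(k_s)$. Hence
$\om_f=\sum_{i=1}^s\la_i\sigma_{x_i}$ with $x_i=f(k_i)^{1/m}\in(0,1)$ and
$\la_i\ge0$. As $\om_f>0$ near $1$, the sum $\Lambda:=\sum_i\la_i$ is positive.
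By the concavity of $L$, then \eqref{eq:geo} and Lemma~\ref{lem:tele},
\[
\int_0^1L\Bigl(\frac{\om_f}{\Lambda}\Bigr)\frac{dy}y
\ge\sum_{i=1}^s\frac{\la_i}\Lambda\int_0^1L(\sigma_{x_i})\frac{dy}y
=m\ge\int_0^1L(\om_f)\frac{dy}y.
\]
Since $L$ is strictly increasing, this forces $\Lambda\le1$. Give the remaining
weight $1-\Lambda$ to $\sigma_0=0$.
\end{proof}

For a geometric progression, Theorem~\ref{thm:one} is the following known
inequality \cite[\S2.1]{BIKM}. It is a case of the comparison theorem for
Stolarsky means \cite{LS,Pa}, as pointed out in \cite{Ho,GR}. A short proof is
in the Appendix.

\begin{lemma}\label{lem:geo}
For $0\le x<1$ we have $G_m(x^p)^{r/p}\le G_M(x)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:one}}
Write $\om_f=\sum_i\la_i\sigma_{x_i}$ as a convex combination, by
Lemma~\ref{lem:mix}. Lemma~\ref{lem:tele}, the convexity of $P$ and
\eqref{eq:geo} give
\[
\|f\|_p^p\le1+\int_0^1P(\om_f)\,d(y^p)\le\sum_i\la_iG_m(x_i^p).
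\]
Raise this to the power $r/p\ge1$. By Jensen's inequality, Lemma~\ref{lem:geo}
and \eqref{eq:geo},
\[
\|f\|_p^{\,r}\le\sum_i\la_iG_m(x_i^p)^{r/p}\le\sum_i\la_iG_M(x_i)
=1+\int_0^1\om_f\,d(y^r)=W_r(f).
\]
This is \eqref{eq:one}.\qed

\section{Appendix}

Both reductions below are taken from \cite[Theorem~2.1 and Lemma~2.2]{BIKM}; see
also \cite{BDFKK}.

\begin{proposition}\label{prop:reduce}
It suffices to prove \eqref{eq:main} when $d=1$ and each $f_j$ is normalized
on~$[m_j]$.
\end{proposition}

\begin{proof}
Put $h=f_1\sconv\cdots\sconv f_n$. By homogeneity and continuity, the normalized
case gives \eqref{eq:main} for all nonincreasing $f_j\colon[m_j]\to[0,\infty)$.

Next let $d=1$ and let the $f_j$ be arbitrary. Write $g^*(0)\ge g^*(1)\ge\cdots$
for the values of a finitely supported $g\ge0$ in decreasing order, so that
$f_j^*$ is supported in $[m_j]$. For any $k_j\in[m_j]$ we have
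$f_j\ge f_j^*(k_j)$ on some set $A_j$ of $k_j+1$ integers. Then
$h\ge\prod_jf_j^*(k_j)$ on $A_1+\dots+A_n$. This set has at least
$k_1+\dots+k_n+1$ elements, because $|A+B|\ge|A|+|B|-1$ for finite nonempty
$A,B\subset\Z$. Hence $h^*\ge f_1^*\sconv\cdots\sconv f_n^*$. Rearrangement
preserves norms, so \eqref{eq:main} holds for $d=1$.

Finally, induct on $d$. For $l\in\Z$ put $F_j(l)=\|f_j(\cdot,l)\|_{p_{M,m_j}}$,
a function supported in $S_j$. Whenever $l_1+\dots+l_n=l$ we have
$h(\cdot,l)\ge f_1(\cdot,l_1)\sconv\cdots\sconv f_n(\cdot,l_n)$ on $\Z^{d-1}$.
The inductive hypothesis therefore gives
$\|h(\cdot,l)\|_1\ge F_1\sconv\cdots\sconv F_n(l)$. Sum over $l$, apply the case
$d=1$, and note that $\|F_j\|_{p_{M,m_j}}=\|f_j\|_{p_{M,m_j}}$.
\end{proof}

The last proof adapts that of \cite[Lemma~15]{GR}, with a chord in place of
Karamata's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
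The case $x=0$ is trivial, so let $x=e^{-t}$ with $t>0$. For $u>0$ put
\[
\varphi(u):=\frac{d}{du}\log(1-x^u)=\frac{t}{e^{tu}-1}
=t\,L^{-1}\Bigl(\frac1{tu}\Bigr).
\]
The inverse function $L^{-1}$ is convex by Lemma~\ref{lem:convex}, so $\varphi$
is a convex function of $1/u$. Let $I=[1,M+1]$ and $J=[p,p(m+1)]$. Then
$J\subseteq I$ by \eqref{eq:params}, and
\[
\int_I\varphi=\log G_M(x),\qquad\int_J\varphi=\log G_m(x^p),\qquad
\frac{|I|}{|J|}=\frac rp,
\]
where $|\cdot|$ denotes length. So we must show that the average of $\varphi$
over $I$ is at least its average over $J$.

The definition of $p$ says exactly that $1/u$ has the same average over $I$ and
over $J$. We may therefore replace $\varphi$ by
$\psi(u)=\varphi(u)-\alpha-\beta/u$, with $\alpha,\beta$ chosen so that $\psi$
vanishes at both ends of $J$. By convexity, $\psi\le0$ on $J$ and $\psi\ge0$ on
$I\setminus J$. Thus
\[
\frac1{|I|}\int_I\psi\ge\frac1{|I|}\int_J\psi\ge\frac1{|J|}\int_J\psi.\qedhere
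\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKM} L. Becker, P. Ivanisvili, D. Krachun and J. Madrid,
\emph{Discrete Brunn--Minkowski inequality for subsets of the cube},
Combinatorica \textbf{45} (2025), Paper No.~48. Numbering as in arXiv:2404.04486.

\bibitem{BDFKK} J. Bourgain, S. Dilworth, K. Ford, S. Konyagin and D. Kutzarova,
\emph{Explicit constructions of RIP matrices and related problems},
Duke Math. J. \textbf{159} (2011), 145--185.

\bibitem{BKMP} G. Brown, M. S. Keane, W. Moran and C. E. M. Pearce,
\emph{An inequality, with applications to Cantor measures and normal numbers},
Mathematika \textbf{35} (1988), 87--94.

\bibitem{Ga} R. J. Gardner, \emph{The Brunn--Minkowski inequality},
Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{Gi} J. C. Gittins, \emph{Bandit processes and dynamic allocation indices},
J. Roy. Statist. Soc. Ser. B \textbf{41} (1979), 148--177.

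\bibitem{GR} F. Gon\c{c}alves and D. Radchenko,
\emph{Sharp lower bounds for sumsets in hypercubes}, arXiv:2607.01458 (2026).

\bibitem{HS} D. Hajela and P. Seymour,
\emph{Counting points in hypercubes and convolution measure algebras},
Combinatorica \textbf{5} (1985), 205--214.

\bibitem{Ho} J. Hosle,
\emph{Stolarsky-type inequalities in a max-convolution problem},
arXiv:2606.07946 (2026).

\bibitem{HI} J. Hosle and P. Ivanisvili,
\emph{Geometric block exponents and a uniform mixed-alphabet sumset inequality},
arXiv:2606.25350 (2026).

\bibitem{LLS} H. J. Landau, B. F. Logan and L. A. Shepp,
\emph{An inequality conjectured by Hajela and Seymour arising in combinatorial
geometry}, Combinatorica \textbf{5} (1985), 337--342.

\bibitem{LS} E. B. Leach and M. C. Sholander, \emph{Extended mean values. II},
J. Math. Anal. Appl. \textbf{92} (1983), 207--223.

\bibitem{Pa} Zs. P\'ales, \emph{Inequalities for differences of powers},
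J. Math. Anal. Appl. \textbf{131} (1988), 271--281.

\bibitem{We} R. Weber, \emph{On the Gittins index for multiarmed bandits},
Ann. Appl. Probab. \textbf{2} (1992), 1024--1033.

\bibitem{Wh} P. Whittle, \emph{Multi-armed bandits and the Gittins index},
J. Roy. Statist. Soc. Ser. B \textbf{42} (1980), 143--149.

\bibitem{Wo} D. R. Woodall, \emph{A theorem on cubes},
Mathematika \textbf{24} (1977), 60--62.

\end{thebibliography}

\end{document}
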